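\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cyc}{Cyc}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\db}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\ld}[1]{\mathcal{L}_{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
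\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Poisson-Nijenhuis hierarchies on arbitrary associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give necessary and sufficient conditions for a commuting family of
  recursion operators to generate a hierarchy of compatible double Poisson
  brackets on an arbitrary associative algebra. This extends a theorem of
  Bartocci and Tacchella on quiver path algebras, and weakens its hypotheses
  already for free algebras. We also settle the question, raised by the same
  authors, of an $\omega N$ structure on the complex Gibbons-Hermsen phase
  space. In every rank such a structure exists on the complement of an explicit
  hypersurface. For nonzero coupling and at least two particles, none having the
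  usual Hamiltonians as a Lenard chain exists on the whole space.
\end{abstract}

\section{Introduction}

A recursion operator produces many Poisson structures out of one. Let $\pi$ be a
Poisson bivector on a manifold and $N$ a tensor of type $(1,1)$ such that $N\pi$
is skew-symmetric. If the Nijenhuis torsion of $N$ and the Magri-Morosi
concomitant of the pair both vanish, $(\pi,N)$ is called a Poisson-Nijenhuis
(PN) structure, and the bivectors $N^k\pi$ are then Poisson and pairwise
compatible \cite{mm84,ksm90}.

In noncommutative geometry Poisson bivectors are replaced by the double Poisson
brackets of Van den Bergh \cite{vdb08}. Using Bielawski's calculus of polyvector
fields \cite{bie13}, Bartocci and Tacchella \cite{bt17} defined PN structures on
the path algebra of a quiver. Their main theorem states that such a structure
generates a hierarchy of compatible double Poisson structures. Compatible pairs
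of double brackets also appear in \cite{ors13,dskv15}, pencils of Poisson
structures on multiplicative quiver varieties in \cite{fai23}, and a Dirac-type
characterization of the double Jacobi identity in \cite{tz26}. We know of no
extension of the hierarchy theorem itself beyond path algebras.

Our main result, theorem \ref{main}, improves that theorem in three ways.
\begin{enumerate}
\item It holds on \emph{every} associative algebra over a field of
  characteristic zero. We assume neither smoothness, nor finite generation, nor
  the existence of finite-dimensional representations.
\item Its hypothesis is \emph{necessary and sufficient}: the torsion has to
  vanish only on the image of the Poisson map, and the concomitant only modulo
  its kernel. Already on a free algebra this covers hierarchies which come from
  no PN structure (\S~\ref{beyond}).
\item It applies to any family of commuting recursion operators, and to all
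  rational functions of them with invertible denominator.
\end{enumerate}
The mechanism behind it is an identity valid without any integrability
assumption (theorem \ref{identity}), which expresses every Schouten bracket
$[N^k\pi,N^l\pi]$ explicitly through the three with $k,l\leq1$. In theorem
\ref{reduction} we give a condition under which the whole hierarchy survives
Hamiltonian reduction.

On manifolds, and for one operator, the weakened hypothesis belongs to the
theory of weak PN structures \cite{mn96,mmp99}; see also \cite{cgm01}. To reach
an arbitrary algebra we adjoin to it free variables, treated as constants. This
makes the ordinary calculus of derivations and 1-forms fine enough to detect the
double Jacobi identity, so that the Lie-algebraic formulas of \cite{gd79,ksm90}
become available. The device of letting polynomials in three variables act on
tensors through $N$ is borrowed from Bogoyavlenskij \cite{bog04}.

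In section \ref{sec:ex} we turn to the Gibbons-Hermsen system \cite{gh84}. In
rank 2, Bartocci and Tacchella found an $\omega N$ structure on the unreduced
space. They expected a corresponding structure on the phase space, and left its
construction open. We construct one in every rank on the complement of an
explicit hypersurface (theorem \ref{gh-yes}), and we prove that for nonzero
coupling and at least two particles a hypersurface must be removed (theorem
\ref{gh-no}). Earlier results in rank 1 concern the Calogero-Moser system
\cite{bfmop10,fm15} and, at zero coupling, Hilbert schemes
\cite{bot98,bie20,mps22}. Feh\'er \cite{feh21} obtained bihamiltonian structures
for related spin Sutherland models by Poisson reduction.

We close this introduction by fixing the notation for double brackets, which
follows \cite{vdb08}.

\subsection{Algebras and double brackets}

Let $\kk$ be a field of characteristic zero and $B=\bigoplus_i\kk e_i$, where
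the $e_i$ are finitely many orthogonal idempotents; the case $B=\kk$ is allowed.
Throughout, $A$ is any unital associative $\kk$-algebra with a unital morphism
$B\to A$, and $\Omega^1A$ is its bimodule of 1-forms relative to $B$. Elements
of $A\otimes A$ are written $x=x'\otimes x''$, a sum being understood, and
$x^\circ=x''\otimes x'$. The outer and inner bimodule structures on $A\otimes A$
are $axb=ax'\otimes x''b$ and $a*x*b=x'b\otimes ax''$.

A \emph{double bracket} is a bilinear map $\db{\cdot,\cdot}\colon A\times A\to
A\otimes A$ such that $\db{a,b}=-\db{b,a}^\circ$ and each $\db{a,\cdot}$ is a
derivation for the outer structure which vanishes on $B$. It extends uniquely to
$\Omega^1A\times\Omega^1A$, with $\db{\de a,\de b}=\db{a,b}$, as a map linear
for the inner structure in the first argument and for the outer one in the
second. Van den Bergh's triple bracket, rewritten using skew-symmetry, is
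\begin{equation}
  \label{triple}
  \db{a,b,c}=\db{a,\db{b,c}'}\otimes\db{b,c}''
  -\db{a,c}'\otimes\db{b,\db{a,c}''}
  -\db{p,c}'\otimes q\otimes\db{p,c}''\,,
\end{equation}
where $\db{a,b}=p\otimes q$. It is cyclically symmetric and a derivation in each
argument. The double bracket is \emph{Poisson} if its triple bracket vanishes,
and two double Poisson brackets are \emph{compatible} if their sum is Poisson.

A double Poisson bracket induces the Poisson bracket
$\{a_{ij},b_{kl}\}=\db{a,b}'_{kj}\db{a,b}''_{il}$ on each representation scheme
$\Rep(A,\mathbf n)$. Moreover $\{a,b\}=\db{a,b}'\db{a,b}''$ induces a Lie
bracket on $A/[A,A]$ \cite{vdb08}.

\section{Hierarchies of double Poisson brackets}

\subsection{General setting}

Consider the free products over $\kk$
\[ \hA=A*\kk\langle t_1,t_2,\dots\rangle\,,\qquad
   \hB=B*\kk\langle t_1,t_2,\dots\rangle\,. \]
As a vector space, $\hA$ is the direct sum of the subspaces $At_{i_1}A\cdots
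t_{i_m}A\simeq A^{\otimes(m+1)}$. We shall use the Karoubi-de Rham calculus of
$\hA$ relative to $\hB$ (see \cite[\S~2.1]{bt17}), and we set
\[ \cF=\hA/[\hA,\hA]\,,\qquad \cE=\DR^1_{\hB}(\hA)\,,\qquad
   \fg=\Der_{\hB}(\hA,\hA)\,. \]
A $\hB$-derivation from $\hA$ to a bimodule is the same thing as a
$B$-derivation from $A$ to that bimodule. Hence $\fg=\Der_B(A,\hA)$ and
$\Omega^1_{\hB}\hA=\hA\otimes_A\Omega^1A\otimes_A\hA$. It follows that $\cE$ is
spanned by the symbols $u\,\de a$, bilinear in $u\in\hA$ and $a\in A$, subject
only to the relations
\begin{equation}
  \label{relE}
  u\,\de(ab)=ua\,\de b+bu\,\de a\,,\qquad u\,\de e_i=0\,.
\end{equation}
The pairing $\cE\times\fg\to\cF$ sends $(u\,\de a,\theta)$ to the class of
$u\theta(a)$, and satisfies
\begin{equation}
  \label{cartan}
  \pair{\de h}{\theta}=\theta(h)\,,\qquad
  \pair{\ld\theta\beta}{\eta}=\theta\pair{\beta}{\eta}-\pair{\beta}{[\theta,\eta]}\,.
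\end{equation}
It separates the elements of $\fg$: if $\theta(a)\neq0$ and $t_m$ does not occur
in $\theta(a)$, then $t_m\theta(a)$ is nonzero in $\cF$.

By a \emph{tensor of type $(1,1)$} on $A$ we mean a bimodule endomorphism $N$ of
$\Omega^1A$. It acts on $\cE$ by $N(u\,\de a)=uN(\de a)$, and its transpose acts
on $\fg$ by $(N^t\theta)(a)=i_\theta(N\de a)$. On a path algebra these tensors
correspond to the regular endomorphisms of \cite{bt17}, where our $N$ is written
$N^*$.

\subsection{Differential calculus with free constants}

To a double bracket we attach the map
\[ P\colon\cE\to\fg\,,\qquad P(u\,\de a)(b)=\db{a,b}'\,u\,\db{a,b}''
   \quad (a,b\in A,\ u\in\hA)\,. \]
The Leibniz rule in the second argument shows that $P(u\,\de a)$ is a
derivation, and the one in the first argument shows that $P$ respects
\eqref{relE}. Skew-symmetry gives
$\pair{\beta}{P\alpha}=-\pair{\alpha}{P\beta}$. Taking $u=t_1$ we see that $P$
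determines the double bracket. For two such maps $P$, $P'$ define
\begin{align*}
  \{\alpha,\beta\}_P&=\ld{P\alpha}\beta-\ld{P\beta}\alpha-\de\pair{\beta}{P\alpha}\,,\\
  [P,P'](\alpha,\beta)&=[P\alpha,P'\beta]+[P'\alpha,P\beta]
  -P\{\alpha,\beta\}_{P'}-P'\{\alpha,\beta\}_{P}\,.
\end{align*}
The bracket $[P,P']$ is symmetric and bilinear in $P$ and $P'$. The next lemma
is a version with constants of an identity in \cite[\S~2.4]{vdb08}.

\begin{lem}
  \label{detect}
  Put $m_{u,v}(x\otimes y\otimes z)=xuyvz$. For $a,b,c\in A$ and $u,v\in\hA$ one
  has
  \begin{equation}
    \label{jac}
    \tfrac12[P,P](u\,\de a,v\,\de b)(c)=m_{u,v}\db{a,b,c}-m_{v,u}\db{b,a,c}\,.
  \end{equation}
  Consequently a double bracket is Poisson if and only if $[P,P]=0$, and two
  double Poisson brackets are compatible if and only if $[P,P']=0$.
\end{lem}
\begin{proof}
  Let $\alpha=u\,\de a$, $\beta=v\,\de b$, $\theta=P\alpha$, $\eta=P\beta$ and
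  $\db{a,b}=p\otimes q$. Then $\theta(b)=puq$ and $\eta(a)=-qvp$, so that
  \begin{gather*}
    \ld\theta\beta=\theta(v)\,\de b+v\,\de(puq)\,,\qquad
    \ld\eta\alpha=\eta(u)\,\de a-u\,\de(qvp)\,,\\
    \de\pair{\beta}{\theta}=puq\,\de v+v\,\de(puq)\,.
  \end{gather*}
  Expanding $u\,\de(qvp)$ we get
  \begin{equation}
    \label{koszul}
    \{u\,\de a,v\,\de b\}_P=\theta(v)\,\de b-\eta(u)\,\de a+vpu\,\de q+uqv\,\de p\,.
  \end{equation}
  Now evaluate $[\theta,\eta]-P\{\alpha,\beta\}_P$ on $c$. The terms containing
  $\theta(v)$ or $\eta(u)$ cancel, and what remains is
  \begin{align*}
    &\theta(\db{b,c}')\,v\,\db{b,c}''-\db{a,c}'\,u\,\eta(\db{a,c}'')
      -\db{p,c}'\,uqv\,\db{p,c}''\\
    {}-{}&\eta(\db{a,c}')\,u\,\db{a,c}''+\db{b,c}'\,v\,\theta(\db{b,c}'')
      -\db{q,c}'\,vpu\,\db{q,c}''\,.
  \end{align*}
  By \eqref{triple} the first line is $m_{u,v}\db{a,b,c}$. Since
  $\db{b,a}=-q\otimes p$, the second is $-m_{v,u}\db{b,a,c}$. This proves
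  \eqref{jac}.

  The maps $m_{t_1,t_2}$ and $m_{t_2,t_1}$ embed $A^{\otimes3}$ into two
  different summands of $\hA$. So $[P,P]=0$ if and only if the triple bracket
  vanishes. The last claim follows by bilinearity.
\end{proof}

For a trilinear map $U\colon\cE^3\to\cF$ let $\Cyc U$ be the sum of its three
cyclic permutations. The following expression for the Schouten bracket is that
of Gelfand and Dorfman \cite{gd79}.

\begin{lem}
  \label{gd}
  One has $\pair{\gamma}{[P,P'](\alpha,\beta)}=
  \Cyc\bigl(\pair{\ld{P'\beta}\gamma}{P\alpha}+\pair{\ld{P\beta}\gamma}{P'\alpha}\bigr)$.
\end{lem}
\begin{proof}
  By polarization we may take $P'=P$. By \eqref{cartan} and the skew-symmetry of
  $P$, half of the left-hand side equals
  \begin{multline*}
    \pair{\gamma}{[P\alpha,P\beta]}+\pair{\ld{P\alpha}\beta}{P\gamma}
    -\pair{\ld{P\beta}\alpha}{P\gamma}-(P\gamma)\pair{\beta}{P\alpha}
    =\pair{\ld{P\alpha}\beta}{P\gamma}\\
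    +\bigl((P\beta)\pair{\gamma}{P\alpha}+\pair{\gamma}{[P\alpha,P\beta]}\bigr)
    +\bigl((P\gamma)\pair{\alpha}{P\beta}+\pair{\alpha}{[P\beta,P\gamma]}\bigr)\,.
  \end{multline*}
  The two terms on the last line are $\pair{\ld{P\beta}\gamma}{P\alpha}$ and
  $\pair{\ld{P\gamma}\alpha}{P\beta}$.
\end{proof}

\subsection{The hierarchy theorem}

Fix a double bracket on $A$, with associated map $P$.

\begin{defn}
  A tensor $N$ of type $(1,1)$ is \emph{self-adjoint} if $\db{N\de a,\de
  b}=\db{\de a,N\de b}$ for all $a,b\in A$, or equivalently if $PN=N^tP$. In
  this case we denote the common value by $\db{a,b}_N$.
\end{defn}

Then $\db{\cdot,\cdot}_N$ is a double bracket, and its associated map is $PN$.
Products of commuting self-adjoint tensors are self-adjoint, and so are inverses
when they exist. The \emph{torsion} and the \emph{concomitant} of a self-adjoint
tensor are given by the usual formulas
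\begin{align*}
  \cT_N(\theta,\eta)&=[N^t\theta,N^t\eta]
    -N^t\bigl([N^t\theta,\eta]+[\theta,N^t\eta]-N^t[\theta,\eta]\bigr)\,,\\
  C_N(\alpha,\beta)&=\{N\alpha,\beta\}_P+\{\alpha,N\beta\}_P
    -N\{\alpha,\beta\}_P-\{\alpha,\beta\}_{PN}\,.
\end{align*}

\begin{defn}
  \label{def:pn}
  A \emph{PN structure} on $A$ is a double Poisson bracket together with a
  self-adjoint tensor $N$ such that $\cT_N=0$ and $C_N=0$.
\end{defn}

\begin{lem}
  \label{first}
  If $[P,P]=0$ and $N$ is self-adjoint, then
  \begin{align*}
    [P,PN](\alpha,\beta)&=PC_N(\alpha,\beta)\,,\\
    \tfrac12[PN,PN](\alpha,\beta)&=\cT_N(P\alpha,P\beta)+N^tPC_N(\alpha,\beta)\,.
  \end{align*}
\end{lem}
\begin{proof}
  By hypothesis $[P\alpha,P\beta]=P\{\alpha,\beta\}_P$ for all $\alpha,\beta$.
  Applying this to the pairs $(N\alpha,\beta)$ and $(\alpha,N\beta)$ gives the
  first formula. Together with $N^tP=PN$ it also gives
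  \[ \cT_N(P\alpha,P\beta)=[PN\alpha,PN\beta]
     -PN\bigl(C_N(\alpha,\beta)+\{\alpha,\beta\}_{PN}\bigr)\,, \]
  which is the second.
\end{proof}

We come to the key step. Let $\cR$ be a commutative unital algebra of
self-adjoint tensors; the double bracket need not be Poisson. The algebra
$\cR^{\otimes3}$ acts on trilinear maps $\cE^3\to\cF$ by
\[ ((f\otimes g\otimes h)\cdot U)(\alpha,\beta,\gamma)=U(f\alpha,g\beta,h\gamma)\,. \]
For $f\in\cR$ write $f_1=f\otimes1\otimes1$, and similarly $f_2$, $f_3$. Let
$\cS\subset\cR^{\otimes3}$ be the subalgebra of symmetric tensors. Define
\[ W(\alpha,\beta,\gamma)=\pair{\ld{P\beta}\gamma}{P\alpha}\,,\qquad
   \Theta(\Phi)=\Cyc(\Phi\cdot W)\quad(\Phi\in\cR^{\otimes3})\,. \]
The action of $\cS$ commutes with $\Cyc$, so \emph{the map $\Theta$ is
$\cS$-linear}. By lemma \ref{gd},
\begin{equation}
  \label{key}
  \pair{\gamma}{[Pf,Pg](\alpha,\beta)}=\Theta(f_1g_2+g_1f_2)(\alpha,\beta,\gamma)
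  \qquad(f,g\in\cR)\,.
\end{equation}
Thus every $\cS$-linear relation among the tensors $f_1g_2+g_1f_2$ yields a
relation among Schouten brackets.

\begin{teo}
  \label{identity}
  Let $N$ be self-adjoint for an arbitrary double bracket, and put
  $J_{kl}(\alpha,\beta,\gamma)=\pair{\gamma}{[PN^k,PN^l](\alpha,\beta)}$. Given
  $k,l\geq0$, the cyclic sums
  \[ \varphi_s=\sum_{\mathrm{cyc}}
     \frac{x_3^s\,(x_1^kx_2^l+x_1^lx_2^k)}{(x_3-x_1)(x_3-x_2)}\qquad(s=0,1,2) \]
  are symmetric polynomials. Letting $x_i$ act as $N$ on the $i$-th argument,
  one has
  \[ J_{kl}=\tfrac12\varphi_2\cdot J_{00}-\varphi_1\cdot J_{01}
     +\tfrac12\varphi_0\cdot J_{11}\,. \]
\end{teo}
\begin{proof}
  Each $\varphi_s$ is symmetric. Its product with the Vandermonde determinant is
  an alternating polynomial, hence is divisible by that determinant; so
  $\varphi_s$ is a polynomial. In the combination
  $\varphi_2-(x_1+x_2)\varphi_1+x_1x_2\varphi_0$ the factor $x_m^s$ of the
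  $m$-th summand gets replaced by $(x_m-x_1)(x_m-x_2)$. Only $m=3$ survives, and
  therefore
  \[ x_1^kx_2^l+x_1^lx_2^k=\varphi_2-(x_1+x_2)\varphi_1+x_1x_2\varphi_0\,. \]
  Substitute $x_i=N_i$ and apply $\Theta$. The result follows, because by
  \eqref{key} $J_{00}=2\Theta(1)$, $J_{01}=\Theta(N_1+N_2)$ and
  $J_{11}=2\Theta(N_1N_2)$.
\end{proof}

We can now prove the main result.

\begin{teo}
  \label{main}
  Let $A$ be any $B$-algebra with a double Poisson bracket, and let $\cN$ be a
  linear space of pairwise commuting self-adjoint tensors. Let $\kk[\cN]$ be the
  unital algebra they generate, and $\cR$ the algebra of all $gh^{-1}$ with
  $g,h\in\kk[\cN]$ and $h$ invertible on $\Omega^1A$. The following are
  equivalent:
  \begin{enumerate}
  \item[(a)] $\cT_N(P\alpha,P\beta)=0$ and $PC_N(\alpha,\beta)=0$ for all
    $N\in\cN$ and $\alpha,\beta\in\cE$;
  \item[(b)] for every $N\in\cN$ the double bracket $\db{\cdot,\cdot}_N$ is
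    Poisson and compatible with $\db{\cdot,\cdot}$;
  \item[(c)] the double brackets $\db{\cdot,\cdot}_f$, $f\in\cR$, are Poisson
    and pairwise compatible.
  \end{enumerate}
\end{teo}
\begin{proof}
  Conditions (a) and (b) are equivalent by lemmas \ref{detect} and \ref{first},
  and (c) contains (b). Assume (b), and let $K$ be the kernel of $\Theta$, which
  is an $\cS$-submodule of $\cR^{\otimes3}$. By \eqref{key} it contains $1$,
  $N_1+N_2$ and $N_1N_2$ for every $N\in\cN$.

  For $f\in\cR$ let $\sigma_j(f)\in\cS$ be the $j$-th elementary symmetric
  polynomial in $f_1,f_2,f_3$. Then
  \begin{equation}
    \label{f1f2}
    f_1f_2=\sigma_2(f)-\sigma_1(f)f_3+f_3^2\,.
  \end{equation}
  Let $N\in\cN$. We have $N_3=\sigma_1(N)-(N_1+N_2)\in K$, and then $N_3^2\in K$
  by \eqref{f1f2}. The relation
  \[ N_3^{m+3}=\sigma_1(N)N_3^{m+2}-\sigma_2(N)N_3^{m+1}+\sigma_3(N)N_3^m \]
  now gives $N_3^m\in K$ for all $m\geq0$. In characteristic zero a polynomial
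  ring is spanned by powers of linear forms. Hence $g_3\in K$ for every
  $g\in\kk[\cN]$.

  Next let $f=gh^{-1}\in\cR$. Using \eqref{f1f2} for $h$ we find
  \[ f_3=\sigma_3(h^{-1})\,h_1h_2g_3
     =\sigma_3(h^{-1})\bigl(\sigma_2(h)g_3-\sigma_1(h)(gh)_3+(gh^2)_3\bigr)\in K\,. \]
  This applies to $f^2$ as well, so $f_1f_2\in K$ by \eqref{f1f2}. Since the
  pairing separates $\fg$, equation \eqref{key} gives $[Pf,Pf]=0$, and
  $\db{\cdot,\cdot}_f$ is Poisson by lemma \ref{detect}. These brackets depend
  linearly on $f$, hence they are pairwise compatible.
\end{proof}

\begin{cor}
  For a PN structure on any algebra $A$, the double brackets
  $\db{\cdot,\cdot}_{N^k}$ are Poisson and pairwise compatible for all $k\geq0$,
  and for all $k\in\mathbb Z$ if $N$ is invertible. They induce pairwise
  compatible Poisson brackets on every scheme $\Rep(A,\mathbf n)$.
\end{cor}

\subsection{The case of path algebras}

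For a path algebra $A=\kk Q$, the definition of a PN structure in \cite{bt17}
imposes the equations $PN=N^tP$, $\cT_N=0$ and $C_N=0$ only on $\Der_B(A,A)$ and
$\DR^1_B(A)$, that is, without the constants $t_m$. We check that theorem
\ref{main} covers this situation. Call $Q$ \emph{branched} if it is strongly
connected and some vertex has two outgoing arrows. Among strongly connected
quivers this excludes only the point and the oriented cycles. Both double
quivers used in the applications of \cite{bt17} are branched.

\begin{lem}
  \label{gpi}
  Let $Q$ be branched and $A=\kk Q$. An element of $\hA$ which vanishes under
  every substitution of elements of $A$ for the $t_m$ is zero.
\end{lem}
\begin{proof}
  The algebra $\hA$ is the path algebra of $Q$ enlarged by the new arrows
  $e_it_me_j$. It is enough to find, for a finite set of distinct paths, a
  substitution $\rho$ of paths of $Q$ for the new arrows which keeps them
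  distinct. We read paths in the order in which they are traversed.

  There are closed paths $x_0,y_0$ at some vertex $o$ with different first
  arrows. Their two concatenations $x,y$ are distinct and have the same length.
  For each new arrow $s$, let $\rho(s)$ consist of a fixed path from the tail of
  $s$ to $o$, a word $w_s$ of length $M$ in $x,y$, and a fixed path from $o$ to
  the head of $s$. Choose the $w_s$ independently and uniformly at random. It
  suffices to show that two distinct paths with the same endpoints have the same
  image with probability $O(2^{-M})$.

  Cancel their common initial part. If one remainder is trivial, or both begin
  with arrows of $Q$, the images differ. So suppose that the first begins with a
  new arrow $s$. If the second contains no new arrow, the images have different
  lengths for large $M$. Otherwise it begins with a path $c$ of $Q$ followed by
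  a new arrow $s'$. Assume that the images agree. If $s'\neq s$, then $w_{s'}$
  determines all but a bounded number of letters of $w_s$. If $s'=s$, then $c$
  is nontrivial and $\rho(s)$ is an initial part of $ccc\cdots$, which
  determines $w_s$. Both events have probability $O(2^{-M})$.
\end{proof}

\begin{cor}
  On the path algebra of a branched quiver, a PN structure in the sense of
  \cite{bt17} satisfies the hypotheses and the equivalent conditions of theorem
  \ref{main}, with $\cN=\kk N$.
\end{cor}
\begin{proof}
  The element $D=\db{N\de a,\de b}-\db{\de a,N\de b}$ satisfies $D'uD''=0$ for
  all $u\in A$. By lemma \ref{gpi} $D't_1D''=0$, so $N$ is self-adjoint. The
  proof of lemma \ref{first}, with $A$ in place of $\hA$, shows that $[P,PN]$
  and $[PN,PN]$ vanish on $\DR^1_B(A)$. Hence, for the brackets
  $\db{\cdot,\cdot}_N$ and $\db{\cdot,\cdot}_{1+N}$, the right-hand side of
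  \eqref{jac} vanishes whenever $u,v\in A$. By lemma \ref{gpi} it vanishes for
  $u=t_1$, $v=t_2$, which gives (b).
\end{proof}

\begin{rem}
  For an arbitrary quiver, our arguments with $A$ in place of $\hA$ still give
  $J_{kl}=0$ on $\DR^1_B(A)$. But a bivector need not be determined by its
  action on $\DR^1_B(A)$, as the definition of $\pi^N$ in \cite{bt17} requires,
  and the constants cannot be omitted in general. Take $A=\kk[x]$,
  $\db{x,x}=x\otimes1-1\otimes x$ and $N\de x=\de(x^2)$. Without constants $P$
  is zero and $N^t$ is multiplication by $2x$, so the three PN equations hold.
  Yet $\db{x,x}_N=x^2\otimes1-1\otimes x^2$ is not Poisson: its triple bracket
  is the cyclic sum of $x^2\otimes x\otimes1-x\otimes x^2\otimes1$.
\end{rem}

\subsection{Reduction}

An \emph{$H_0$-Poisson structure} on $A$ is a Lie bracket on $A/[A,A]$ whose
adjoint operators are induced by derivations of $A$. If $A$ is finitely
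generated, it induces a unique Poisson bracket on
$\kk[\Rep(A,\mathbf n)]^{\GL_{\mathbf n}}$ such that $\{\tr a,\tr b\}=\tr\{a,b\}$
\cite{cb11}.

Let $\fa$ be an ideal of a double Poisson algebra with $\{A,\fa\}\subset\fa$.
The main example comes from a moment map $\mu=\sum_i\mu_i$ in the sense of
\cite{vdb08}. There $\{a,\mu_i\}=0$ for all $a$, so we may take the ideal
generated by any of the elements $\mu_i-\tau_ie_i$, with $\tau_i\in\kk$.

\begin{teo}
  \label{reduction}
  Assume the equivalent conditions of theorem \ref{main}. Let $\fa$ be an ideal
  with $\{A,\fa\}\subset\fa$, and suppose that every $N\in\cN$ preserves the
  sub-bimodule $A(\de\fa)A$ of $\Omega^1A$. Then the double brackets
  $\db{\cdot,\cdot}_f$, $f\in\kk[\cN]$, induce pairwise compatible $H_0$-Poisson
  structures on $A/\fa$. If $A$ is finitely generated, they induce pairwise
  compatible Poisson brackets on each algebra
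  $\kk[\Rep(A/\fa,\mathbf n)]^{\GL_{\mathbf n}}$.
\end{teo}
\begin{proof}
  Fix $a\in A$ and let $\theta=\{a,\cdot\}$. Then $\{a,b\}_f=i_\theta(f\,\de b)$
  for all $b\in A$. If $b\in\fa$ we have $f\,\de b\in A(\de\fa)A$, so that
  $\{a,b\}_f\in A\theta(\fa)A\subset\fa$. Thus the derivation $\{a,\cdot\}_f$
  descends to $A/\fa$, and the image of $\fa$ in $A/[A,A]$ is an ideal for the
  Lie bracket $\{\cdot,\cdot\}_f$. The quotient brackets depend linearly on $f$,
  which gives compatibility.
\end{proof}

\section{Examples and applications}
\label{sec:ex}

\subsection{Beyond PN structures on path algebras}
\label{beyond}

Our first example is a hierarchy which no PN structure generates. On
$A=\kk\langle x,y,z\rangle$ put
\[ \db{x,x}=\db{y,y}=z\otimes1-1\otimes z\,,\qquad
   N\de y=\de y\,,\quad N\de x=N\de z=0\,, \]
the other brackets of generators being zero. The tensor $N$ is self-adjoint, and
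$\db{\cdot,\cdot}_N$ retains only the bracket $\db{y,y}$. Every linear
combination of the two brackets is Poisson, because its values on generators
involve only $z$, whose brackets vanish. So the conditions of theorem \ref{main}
hold.

We claim that no self-adjoint $N'$ with $\db{\cdot,\cdot}_{N'}=
\db{\cdot,\cdot}_N$ has zero concomitant, even on $\DR^1_\kk(A)$. Grade
everything by word length. The two brackets are homogeneous of the same degree
and $C_{N'}$ is linear in $N'$, so we may replace $N'$ by its part with constant
coefficients. The equality of brackets then forces $N'-N$ to map each of $\de
x,\de y,\de z$ into $\kk\,\de z$. Write $N'\de z=\nu\,\de z$. From
\eqref{koszul} we get
\[ C_{N'}(u\,\de x,v\,\de x)=-\nu\,[u,v]\,\de z\,,\qquad
   C_{N'}(u\,\de y,v\,\de y)=(1-\nu)\,[u,v]\,\de z\,. \]
For $u=x$, $v=y$ these cannot both vanish.

Our second example shows that nontrivial hierarchies occur far from path
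algebras. Let $D$ be any $\kk$-algebra and $A=D*\kk[\xi]$. For $z$ in the center
of $D$, and $r,s\in D$, define
\begin{gather*}
  N_z\,\de r=z\,\de r\,,\qquad N_z\,\de\xi=\de(\xi z)\,,\\
  \db{r,s}_z=0\,,\qquad \db{\xi,r}_z=zr\otimes1-z\otimes r\,,\qquad
  \db{\xi,\xi}_z=\xi z\otimes1-1\otimes\xi z\,.
\end{gather*}
One reads off on generators that $N_zN_{z'}=N_{zz'}$, and that $N_z$ is
self-adjoint for $\db{\cdot,\cdot}_1$ and turns it into $\db{\cdot,\cdot}_z$.
Each of these brackets is Poisson. Indeed its triple bracket vanishes if two
arguments lie in $D$. On $(\xi,\xi,r)$ the three terms of \eqref{triple} are
\begin{multline*}
  (z^2r\otimes1\otimes1-z\otimes zr\otimes1-z^2\otimes1\otimes r+z\otimes z\otimes r)\\
  +(z\otimes zr\otimes1-z\otimes z\otimes r)
  +(z^2\otimes1\otimes r-z^2r\otimes1\otimes1)=0\,,
\end{multline*}
and on $(\xi,\xi,\xi)$ they are the cyclic permutations of $\xi
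z^2\otimes1\otimes1-1\otimes\xi z^2\otimes1$, whose sum is zero. We obtain a
hierarchy as in theorem \ref{main}, parametrized faithfully by the center of
$D$. If $D$ is a polynomial ring over the Weyl algebra, this hierarchy is
infinite-dimensional, while $A$ has no nonzero finite-dimensional
representation.

\subsection{The Gibbons-Hermsen phase space}
\label{GH}

From now on $\kk=\C$. Fix $n,r\geq1$ and a coupling constant $\tau\in\C$. Let
$Z$ be the space of pairs $(X,v)\in\Mat_{n\times n}\times\Mat_{n\times r}$. We
write points of $T^*Z$ as $(X,Y,v,w)$, with $w\in\Mat_{r\times n}$, and set
\[ \vartheta_j=\tr(YX^j\de X+wX^j\de v)\qquad(j=0,1)\,. \]
The natural action of $G=\GL_n$ is Hamiltonian for $\omega_0=\de\vartheta_0$,
with moment map $\mu=[X,Y]+vw$. The phase space $M_\tau$ is the quotient by $G$
of the set of solutions of $\mu=\tau\mathbf 1$ for which the columns
$v_1,\dots,v_r$ of $v$ generate $\C^n$ under $X$ and $Y$. For $\tau\neq0$ the
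last condition is automatic, as one sees by taking the trace on the quotient of
$\C^n$ by the subspace they generate. The action on this set is free, and
$M_\tau$ is a smooth connected symplectic variety of dimension $2nr$
\cite{nak94,cb01}. Let $\pi_0$ be its Poisson bivector. As in \cite{bt17}, the
Hamiltonians are
\[ I_k=\tfrac1k\tr X^k\quad(k\geq1)\,,\qquad
   H_{k,\alpha}=\tr(wX^kv\alpha)\quad(k\geq0,\ \alpha\in\Mat_{r\times r})\,. \]

We shall use two classical facts. First, suppose $\omega$ is symplectic, $N$ is
torsionless and $\omega(N\cdot,\cdot)$ is a closed 2-form. Then $(\omega,N)$ is
an $\omega N$ structure, and the bivectors $\pi_k=N^k\omega^{-1}$ are Poisson
and pairwise compatible \cite{mm84}. Second, let $L$ be a torsionless tensor on
a manifold, and $\vartheta_L$ the tautological 1-form of the cotangent bundle
composed with $L$. Then the complete lift $N$, defined by
$\omega_0(N\cdot,\cdot)=\de\vartheta_L$, is torsionless \cite{yp67,tur92}.

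The form $\vartheta_1$ is $\vartheta_L$ for the tensor $L(\dot X,\dot v)=(X\dot
X,X\dot v)$ on $Z$. This tensor is torsionless: for constant vector fields
$\xi,\eta$ with $X$-components $\xi_0,\eta_0$ one has
\[ [L\xi,\eta]+[\xi,L\eta]=\xi_0\eta-\eta_0\xi\,,\qquad
   [L\xi,L\eta]=X(\xi_0\eta-\eta_0\xi)\,. \]
When $r=2$, $\vartheta_1$ is the form induced by the 1-form $\lambda'$ of
\cite[\S~3.2]{bt17}, the columns of $v$ representing the arrows $x,-y^*$ and the
rows of $w$ the arrows $x^*,y$.

For $\tau\neq0$ this form does not descend to $M_\tau$, and we have to correct
it. Choose $c\in\C^r$ with $c_1+\dots+c_r=\tau$, and consider the $n\times n$
matrices
\[ g_s=(v_s,Xv_s,\dots,X^{n-1}v_s)\,. \]
Let $Z_c\subset Z$ and $U_c\subset M_\tau$ be the open sets on which $\det
g_s\neq0$ for all $s$ with $c_s\neq0$. The set $U_c$ is nonempty, hence dense:
take $X$ diagonal with simple spectrum, $v$ without zero entries, $w$ with
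$(vw)_{ii}=\tau$, and solve for $Y$. On $T^*Z_c$ define
\[ \vartheta_j^c=\vartheta_j-\sum_{c_s\neq0}c_s\tr(X^j\,\de g_s\,g_s^{-1})
   \qquad(j=0,1)\,. \]
For $r=1$ the correction to $\vartheta_0$ is the shift of momenta which appears
in Sklyanin's spectral coordinates; compare \cite{fm15}.

Call $\alpha\in\Mat_{r\times r}$ \emph{admissible} if, whenever $c_s\neq0$, the
$s$-th basis vector is an eigenvector of $\alpha$ with some eigenvalue
$\alpha_s$, and $\sum c_s\alpha_s=0$.

\begin{teo}
  \label{gh-yes}
  The forms $\de\vartheta_0^c$ and $\de\vartheta_1^c$ descend to $U_c$ and
  define an algebraic $\omega N$ structure, whose first Poisson bivector is
  $\pi_0$. Its second bivector $\pi_1$ satisfies the Lenard relations
  \[ \pi_1(\de I_k)=\pi_0(\de I_{k+1})\,,\qquad
     \pi_1(\de H_{k,\alpha})=\pi_0(\de H_{k+1,\alpha}) \]
  for all $k$ and all admissible $\alpha$. If $\tau=0$ and $c=0$ then
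  $U_c=M_0$. If $\tau\neq0$ and $c=(\tau,0,\dots,0)$ then $U_c\simeq\C^{2nr}$,
  with the coefficients of the characteristic polynomial of $X$ among the
  coordinates.
\end{teo}
\begin{proof}
  \emph{The corrected tensor.} The form $\kappa=\sum c_s\,\de\log\det g_s$ on
  $Z_c$ is closed and $G$-invariant. By the Leibniz rule
  \begin{equation}
    \label{Lkrylov}
    L^*\de(X^iv)=X\,\de(X^iv)\qquad(i\geq0)\,.
  \end{equation}
  Hence $L^*\de g_s=X\,\de g_s$, and $\vartheta_j^c=\vartheta_j-(L^*)^j\kappa$.
  This is the pullback of $\vartheta_j$ under the fibrewise translation by
  $-\kappa$. It follows that $\de\vartheta_0^c=\omega_0$, and that the
  $G$-invariant tensor $N^c$ defined by
  $\omega_0(N^c\cdot,\cdot)=\de\vartheta_1^c$ is the pullback of the complete
  lift of $L$. In particular it is torsionless.

  \emph{Descent.} An element $\xi\in\mathfrak{gl}_n$ generates a vector field
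  $\xi^\#$ with $\dot X=[\xi,X]$ and $\dot v=\xi v$, so that $\dot g_s=\xi g_s$.
  Therefore
  \begin{equation}
    \label{contraction}
    i_{\xi^\#}\vartheta_j^c=\tr\bigl(X^j\xi\,(\mu-\tau\mathbf 1)\bigr)\,.
  \end{equation}
  So the invariant forms $\vartheta_j^c$ are basic on the preimage
  $\Lambda\subset\mu^{-1}(\tau\mathbf 1)$ of $U_c$, and they descend. Fix a
  point of $\Lambda$, and let $X_0$ be its first component. At that point
  Cartan's formula and \eqref{contraction} give
  \[ i_{\xi^\#}\de\vartheta_1^c=-\tr(X_0\xi\,\de\mu)=i_{(X_0\xi)^\#}\omega_0\,, \]
  that is, $N^c\xi^\#=(X_0\xi)^\#$. Thus $N^c$ preserves the tangent space to
  the orbit. Being self-adjoint for $\omega_0$, it also preserves the symplectic
  orthogonal of that space, which is the tangent space to $\Lambda$. So $N^c$
  restricts to $\Lambda$ and projects to a tensor $\bar N$ on $U_c$. Tensors
  related by a smooth map have related torsions, hence $\bar N$ is torsionless.
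  It links the two reduced 2-forms, which are closed, and we obtain an $\omega
  N$ structure.

  \emph{Lenard relations.} It suffices to find, for each function $F_k$ of a
  chain, an invariant vector field tangent to $\Lambda$ whose contraction with
  $\de\vartheta_j^c$ is $\de F_{k+j}$ for $j=0,1$. For $I_k$ take the field
  $\eta_k$ with $\dot Y=X^{k-1}$ and all other components zero. It preserves
  $\mu$, and
  \[ i_{\eta_k}\de\vartheta_j^c=\tr(X^{k+j-1}\de X)=\de I_{k+j}\,. \]
  For $H_{k,\alpha}$ consider the invariant field $\zeta$ on $Z_c$ with $\dot
  X=0$, $\dot v=X^kv\alpha$. By \eqref{Lkrylov} the operators $\ld\zeta$ and
  $L^*$ commute on $\de X$ and $\de v$, so $\ld\zeta L=0$. If $c_s\neq0$ then
  $\zeta(g_s)=\alpha_sX^kg_s$, whence
  \[ i_\zeta(L^*)^j\kappa=\Bigl(\sum c_s\alpha_s\Bigr)\tr X^{k+j}=0\,. \]
  In particular $\ld\zeta\kappa=0$. So the cotangent lift $\hat\zeta$ preserves
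  both forms $\vartheta_j^c$, and $i_{\hat\zeta}\vartheta_j^c=H_{k+j,\alpha}$.
  By Cartan's formula $i_{\hat\zeta}\de\vartheta_j^c=-\de H_{k+j,\alpha}$. The
  field $-\hat\zeta$ is tangent to $\Lambda$, being the Hamiltonian field of an
  invariant function, and has the required contractions.

  \emph{The open sets.} The case $c=0$ is clear. Let $c=(\tau,0,\dots,0)$ with
  $\tau\neq0$. The translation by $-\kappa$ identifies $U_c$ with the reduction
  of $T^*Z_c$ at level zero, that is, with $T^*(Z_c/G)$. Each orbit in $Z_c$ has
  a unique point with $g_1=\mathbf 1$. At such a point $v_1$ is the first basis
  vector, $X$ is an arbitrary companion matrix and $v_2,\dots,v_r$ are
  arbitrary. Hence $Z_c/G\simeq\C^n\times\C^{n(r-1)}$.
\end{proof}

For $\tau\neq0$ the admissible diagonal matrices form a hyperplane complementary
to the identity, and $H_{k,\mathbf 1}=\tau\tr X^k$ on $M_\tau$. So we obtain $r$
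Lenard chains which, together with the constants, span the standard commuting
family of the system, consisting of the $I_k$ and the $H_{k,\alpha}$ with
$\alpha$ diagonal. For $r=2$, $c=(\tau/2,\tau/2)$ and $\alpha=\diag(1,-1)$ they
are exactly the chains $I_k$ and $I^{(2)}_k$ of \cite{bt17}.

\begin{rem}
  The special role of $\tau=0$ is visible at the noncommutative level. Let $a,b$
  be the loops represented by $X,Y$. The complete lift of $L$ is induced by the
  tensor
  \[ N\de a=a\,\de a\,,\quad N\de v_s=a\,\de v_s\,,\quad N\de w_s=\de(w_sa)\,,\quad
     N\de b=\de b\,a+[b,\de a]-\sum_s\de v_s\,w_s\,. \]
  For $\mu=[a,b]+\sum_sv_sw_s$ one finds $N\de\mu=\de((\mu-\tau)a)+\tau\,\de a$.
  Thus for $\tau=0$ the tensor $N$ satisfies the invariance condition of theorem
  \ref{reduction}, while in general there is the extra term $\tau\,\de a$.
\end{rem}

We now show that no other correction gives a global structure. The obstruction
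involves only the first chain, and does not use the Jacobi identity for the
second bivector.

\begin{teo}
  \label{gh-no}
  Let $\tau\neq0$, $n\geq2$ and $r\geq1$. There is no holomorphic bivector
  $\pi'$ on $M_\tau$ such that
  \[ [\pi_0,\pi']=0\qquad\text{and}\qquad
     \pi'(\de I_k)=\pi_0(\de I_{k+1})\quad(1\leq k\leq n)\,. \]
  The same holds on the complement of any closed subvariety of codimension at
  least two.
\end{teo}
\begin{proof}
  The second assertion follows from the first by Hartogs' theorem. Suppose
  $\pi'$ exists. The symplectic form identifies $[\pi_0,\cdot]$ with the de Rham
  differential, up to sign. So $\pi'$ gives a closed holomorphic 2-form
  $\omega'$ on $M_\tau$ with
  \begin{equation}
    \label{lenard-form}
    i_{\eta_k}\omega'=\de I_{k+1}\qquad(1\leq k\leq n)\,.
  \end{equation}
  Adding zero columns to $v$ and zero rows to $w$ maps the phase space of rank 1
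  to that of rank $r$, compatibly with the $\eta_k$ and the $I_k$. Pulling back
  $\omega'$, we may assume that $r=1$.

  The locus where $X$ has simple spectrum is parametrized, up to permutations,
  by distinct $\lambda_1,\dots,\lambda_n$ and arbitrary $p_1,\dots,p_n$:
  \[ X=\diag(\lambda_i)\,,\qquad v_i=1\,,\quad w_i=\tau\,,\qquad
     Y_{ii}=p_i\,,\quad Y_{ij}=-\frac{\tau}{\lambda_i-\lambda_j}\quad(i\neq j)\,, \]
  where $v_i,w_i$ now denote the entries of $v,w$. In these coordinates
  $\omega_0=\sum\de p_i\wedge\de\lambda_i$ and
  $\eta_k=\sum\lambda_i^{k-1}\partial/\partial p_i$. The form
  \[ \omega^\circ=\sum_i\lambda_i\,\de p_i\wedge\de\lambda_i \]
  is closed and also satisfies \eqref{lenard-form}. The fields
  $\eta_1,\dots,\eta_n$ span the same distribution as the $\partial/\partial
  p_i$. Hence the closed form $\omega'-\omega^\circ$ is annihilated by every
  $\partial/\partial p_i$, and so involves only the $\lambda_i$ and their
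  differentials.

  The map $(X,Y,v,w)\mapsto(X^T,-Y^T,w^T,v^T)$ transposes $\mu$ and induces an
  involution $\iota$ of the whole of $M_\tau$. In coordinates it reads
  $(\lambda,p)\mapsto(\lambda,-p)$. It fixes $\omega'-\omega^\circ$ and changes
  the sign of $\omega^\circ$. Therefore
  \[ \omega^\circ=\tfrac12(\omega'-\iota^*\omega') \]
  extends holomorphically to $M_\tau$. Evaluate it on the Hamiltonian vector
  fields of the regular functions
  \[ \tr Y=\sum_ip_i\,,\qquad
     E=\tfrac12\tr Y^2=\tfrac12\sum_ip_i^2-\sum_{i<j}\frac{\tau^2}{(\lambda_i-\lambda_j)^2}\,. \]
  Up to sign the result is
  \[ \sum_i\lambda_i\frac{\partial E}{\partial\lambda_i}
     =\sum_{i<j}\frac{2\tau^2}{(\lambda_i-\lambda_j)^2}\,, \]
  which must then be holomorphic on $M_\tau$. By the last assertion of theorem
  \ref{gh-yes}, there is a convergent sequence in $M_\tau$ along which $X$ has
  simple spectrum and exactly two eigenvalues come together. The above function
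  is unbounded along that sequence, a contradiction.
\end{proof}

\begin{cor}
  Let $n\geq2$ and $r\geq1$. The whole of $M_\tau$ carries a holomorphic $\omega
  N$ structure, with first bivector $\pi_0$ and Lenard chain $(I_k)$, if and
  only if $\tau=0$.
\end{cor}

\section{Final remarks}

Theorem \ref{main} uses the commutativity of the recursion operators through the
module structure of $\cR^{\otimes3}$ over its symmetric tensors. Self-adjoint
tensors which do not commute still generate a Jordan algebra of self-adjoint
tensors. We do not know which conditions of low degree ensure that all the
corresponding double brackets are Poisson.

The results of \S~\ref{GH} concern the complex phase space. For real $c$ the
structure of theorem \ref{gh-yes} is defined over $\mathbb R$, so it also
applies to the real representations considered in \cite{bt17}. Theorem
\ref{gh-no} is a statement about holomorphic tensors, and does not decide
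whether the Hermitian real form of rank $r\geq2$ has a global smooth $\omega N$
structure with Lenard chain $(I_k)$.

\begin{thebibliography}{99}

\bibitem{bfmop10} C.~Bartocci, G.~Falqui, I.~Mencattini, G.~Ortenzi, M.~Pedroni,
  \emph{On the geometric origin of the bi-Hamiltonian structure of the
  Calogero-Moser system}, Int. Math. Res. Not. (2010); arXiv:0902.0953.

\bibitem{bt17} C.~Bartocci, A.~Tacchella, \emph{Poisson-Nijenhuis structures on
  quiver path algebras}, Lett. Math. Phys. 107 (2017); arXiv:1604.02012.

\bibitem{bie13} R.~Bielawski, \emph{Quivers and Poisson structures}, Manuscripta
  Math. 141 (2013); arXiv:1108.3222.

\bibitem{bie20} R.~Bielawski, \emph{Transverse Hilbert schemes, bi-Hamiltonian
  systems, and hyperk\"ahler geometry}, arXiv:2001.05669.

\bibitem{bog04} O.~I.~Bogoyavlenskij, \emph{General algebraic identities for the
  Nijenhuis and Haantjes tensors}, Izv. Math. 68 (2004), 1129--1141.

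\bibitem{bot98} F.~Bottacin, \emph{Poisson structures on Hilbert schemes of
  points of a surface and integrable systems}, Manuscripta Math. 97 (1998).

\bibitem{cgm01} J.~F.~Cari\~nena, J.~Grabowski, G.~Marmo, \emph{Contractions:
  Nijenhuis and Saletan tensors for general algebraic structures}, J. Phys. A 34
  (2001); arXiv:math/0103103.

\bibitem{cb01} W.~Crawley-Boevey, \emph{Geometry of the moment map for
  representations of quivers}, Compositio Math. 126 (2001).

\bibitem{cb11} W.~Crawley-Boevey, \emph{Poisson structures on moduli spaces of
  representations}, J. Algebra 325 (2011).

\bibitem{dskv15} A.~De Sole, V.~G.~Kac, D.~Valeri, \emph{Double Poisson vertex
  algebras and non-commutative Hamiltonian equations}, Adv. Math. 281 (2015);
  arXiv:1410.3325.

\bibitem{fai23} M.~Fairon, \emph{Compatible Poisson structures on multiplicative
  quiver varieties}, arXiv:2310.18751.

\bibitem{fm15} G.~Falqui, I.~Mencattini, \emph{Bi-Hamiltonian geometry and
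  canonical spectral coordinates for the rational Calogero-Moser system},
  arXiv:1511.06339.

\bibitem{feh21} L.~Feh\'er, \emph{Bi-Hamiltonian structure of Sutherland models
  coupled to two $\mathfrak u(n)^*$-valued spins from Poisson reduction},
  arXiv:2109.07391.

\bibitem{gd79} I.~M.~Gelfand, I.~Ya.~Dorfman, \emph{Hamiltonian operators and
  algebraic structures related to them}, Funct. Anal. Appl. 13 (1979).

\bibitem{gh84} J.~Gibbons, T.~Hermsen, \emph{A generalisation of the
  Calogero-Moser system}, Physica D 11 (1984), 337--348.

\bibitem{ksm90} Y.~Kosmann-Schwarzbach, F.~Magri, \emph{Poisson-Nijenhuis
  structures}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990).

\bibitem{mm84} F.~Magri, C.~Morosi, \emph{A geometrical characterization of
  integrable Hamiltonian systems through the theory of Poisson-Nijenhuis
  manifolds}, Quaderno S 19, Universit\`a di Milano (1984).

\bibitem{mn96} C.-M.~Marle, J.~M.~Nunes da Costa, \emph{Reduction of
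  bihamiltonian manifolds and recursion operators}, in: Differential Geometry
  and Applications (Brno, 1995), Masaryk University (1996).

\bibitem{mmp99} J.~C.~Marrero, J.~Monterde, E.~Padr\'on, \emph{Jacobi-Nijenhuis
  manifolds and compatible Jacobi structures}, C. R. Acad. Sci. Paris S\'er. I
  329 (1999).

\bibitem{mps22} M.~Matviichuk, B.~Pym, T.~Schedler, \emph{Holonomic Poisson
  geometry of Hilbert schemes}, arXiv:2212.14763.

\bibitem{nak94} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties,
  and Kac-Moody algebras}, Duke Math. J. 76 (1994).

\bibitem{ors13} A.~Odesskii, V.~Rubtsov, V.~Sokolov, \emph{Double Poisson
  brackets on free associative algebras}, arXiv:1208.2935.

\bibitem{tz26} Y.~Tan, Y.~Zheng, \emph{Double Poisson pseudoalgebras over
  cocommutative Hopf algebras}, arXiv:2612.16816.

\bibitem{tur92} F.-J.~Turiel, \emph{Structures bihamiltoniennes sur le fibr\'e
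  cotangent}, C. R. Acad. Sci. Paris S\'er. I 315 (1992).

\bibitem{vdb08} M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer.
  Math. Soc. 360 (2008); arXiv:math/0410528.

\bibitem{yp67} K.~Yano, E.~M.~Patterson, \emph{Vertical and complete lifts from
  a manifold to its cotangent bundle}, J. Math. Soc. Japan 19 (1967).

\end{thebibliography}

\end{document}
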